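# $L^p$-cohomology and pointwise pinching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pansu's vanishing theorem for $L^p$-cohomology and its torsion is extended, with the same sharp exponents, to manifolds of bounded negative curvature that are only pointwise pinched. When the curvature may be unbounded below, we find the sharp exponent, which is smaller in high degrees. We bound the pinching of manifolds quasiisometric to any negatively curved homogeneous space, with no assumption on the size of their curvature. In bounded geometry, we show that pointwise pinching can be made global by a bilipschitz change of metric, with arbitrarily small loss.

## 1. Introduction

### 1.1 Motivation: a pointwise pinching problem

The sphere theorem was first proved for metrics whose curvature lies in one fixed interval. It is now known that the interval may depend on the point [BS], and there are versions in which it depends on a direction [AN], [NW]. We study the same passage in negative curvature.

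Throughout, $\delta\in(-1,0)$ and $b=1/\sqrt{-\delta}>1$. A Riemannian manifold is *globally $\delta$-pinched* if its sectional curvature satisfies $-\kappa\le K\le\delta\kappa$ for a constant $\kappa>0$. It is *pointwise $\delta$-pinched* if this holds for some function $\kappa\ge0$. Pansu [P1] showed that the global pinching of certain homogeneous spaces cannot be improved within their quasiisometry class.

**Question.** *Does this obstruction survive when the scale of the curvature varies from point to point?*

There are two difficulties. The proof in [P1] uses the fact that the principal curvatures of horospheres have ratio at most $b$. Pointwise pinching only gives the ratio $b^2$ [Ha], and the underlying estimate for the Riccati equation cannot be improved [GHK]. Also, a pointwise pinched manifold need not have bounded geometry, so the usual quasiisometry invariance theorems for $L^p$-cohomology do not apply.

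The answer is nevertheless positive. For instance, let $G_{2,4,-1/4}$ be the globally $-\frac14$-pinched homogeneous space with metric $dt^2+e^{2t}(dx^2+dy^2)+e^{4t}dz^2$.

**Theorem 1.** *If $\delta<-\frac14$, no complete, simply connected, pointwise $\delta$-pinched manifold is quasiisometric to $G_{2,4,-1/4}$.*

Here the curvature may be unbounded, and it may approach zero.

### 1.2 $L^p$-cohomology

For $p>1$, let $\Omega^{k,p}(M)$ be the space of $k$-forms $\omega$ such that $\omega$ and $d\omega$ are $L^p$. The cohomology of this complex is $H^{k,p}(M)$. Its *torsion* $T^{k,p}(M)$ is the closure of $d\Omega^{k-1,p}$ modulo $d\Omega^{k-1,p}$. We write $p'=p/(p-1)$.

For $1\le k\le n-2$, put
$$q=q(n,\delta,k)=1+\frac{n-1-k}{k}\sqrt{-\delta}.$$
The main theorem of [P1] concerns complete, simply connected, globally $\delta$-pinched $n$-manifolds. It states that $T^{k+1,p}=0$ for $p<q$ and $H^{k,p}=0$ for $p\le q$. It refines the $L^2$ theorem of Donnelly and Xavier [DX]. Stern [St] has given a proof by $p$-harmonic forms, also under global pinching.

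### 1.3 Pinching of the curvature

Our hypothesis is weaker than pointwise pinching. For a unit tangent vector $e$, let $\kappa_1(e)\le\dots\le\kappa_{n-1}(e)$ be the eigenvalues of the operator $\mathcal R_e=-R(\cdot,e)e$ on $e^\perp$.

**Definition.** $M$ is *$\delta$-pinched in degree $k$* if every unit vector $e$ satisfies
$$\kappa_1(e)\ge0,\qquad \kappa_{n-k}(e)+\dots+\kappa_{n-1}(e)\le k\,b^2\,\kappa_1(e).$$

Pointwise pinching implies pinching in degree 1, also called flag pinching, and this implies pinching in every degree. Put
$$q^*=1+\frac{n-1-k}{\mu^*},\qquad 
\mu^*=\begin{cases}kb&\text{if }k(b-1)\le2,\\[2pt] (k+2)b^2-2b\sqrt{(k+1)(b^2-1)}&\text{if }k(b-1)>2.\end{cases}$$
Then $q^*=q$ in the first case and $q^*<q$ in the second.

**Theorem A.** *Let $1\le k\le n-2$. Let $M$ be a complete, simply connected $n$-manifold with $K\le-a^2<0$ that is $\delta$-pinched in degree $k$.*

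1. *If $K$ is bounded below, then $T^{k+1,p}(M)=0$ for $1<p<q$, and $H^{k,p}(M)=0$ for $1<p\le q$.*
2. *In all cases, $T^{k+1,p}(M)=0$ and $H^{k,p}(M)=0$ for $1<p<q^*$.*
3. *Whenever $q^*<p<\frac{n-1}{k}$, some manifold satisfying these hypotheses has $T^{k+1,p}(M)\ne0$.*

Part 1 contains the theorem of [P1], whose homogeneous examples show that the torsion exponent $q$ is optimal. Parts 2 and 3 determine what happens when the lower curvature bound is dropped. The upper bound cannot be dropped, since Euclidean space has torsion [P1].

The geometric obstruction needs neither bound. Negatively curved homogeneous spaces are *Heintze groups* $G=N\rtimes_\alpha\mathbb R$ [He]. Here $N$ is simply connected and nilpotent, and $\alpha$ is a derivation of $\mathfrak n$ whose eigenvalues have positive real parts. Put $Q=\operatorname{tr}\alpha$. The transpose of $\alpha$ extends to a derivation of $\Lambda^*\mathfrak n^*$. We call the real parts of its eigenvalues on $H^k(\mathfrak n)$ the *weights in degree $k$*.

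**Theorem B.** *Let $G$ be a Heintze group of dimension $n$, and let $w$ be a weight in degree $k$, where $1\le k\le n-2$. Let $M$ be a complete, simply connected manifold with $K\le0$ that is quasiisometric to $G$. Then $\dim M=n$. If $M$ is $\delta$-pinched in degree $k$, then*
$$\sqrt{-\delta}\le\frac{k\,(Q-w)}{(n-1-k)\,w}.$$

Suppose $N$ is abelian and $\alpha$ is diagonal, with eigenvalue $1$ of multiplicity $k$ and all other eigenvalues equal to $\sqrt{-\delta_0}<1$. Taking $w=k$ gives $\delta\ge\delta_0$. These are the $\delta_0$-pinched examples of [P1], so all of them remain optimally pinched in the pointwise sense. Theorem 1 is the case $n=4$, $k=1$, $\delta_0=-\frac14$.

For globally pinched $M$, the abelian case of Theorem B is contained in the methods of [P1]; see also [Se]. For Carnot groups, the case $k=n-2$ follows from [P3]. The use of cohomological weights goes back to Gromov's Hölder estimates [Gr]; see also [PR].

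In bounded geometry, the two notions of pinching lead to the same optimal constant in every quasiisometry class.

**Theorem C.** *Let $M$ be complete and simply connected, with $K\le-a^2<0$. Assume that the curvature tensor and all its covariant derivatives are bounded, and that $M$ is $\delta$-pinched in degree 1. Then, for every $\delta'\in(\delta,0)$, $M$ is bilipschitz equivalent to a complete, globally $\delta'$-pinched manifold.*

This applies to universal covers of closed pointwise pinched manifolds of negative curvature. The new metric need not be invariant under the covering group.

### 1.4 The case of rank one symmetric spaces

**Corollary 2.** *Let $M$ be complete, simply connected and pointwise $\delta$-pinched. If $M$ is quasiisometric to $\mathbf CH^m$ or $\mathbf HH^m$ with $m\ge2$, or to $\mathbf{Ca}H^2$, then, respectively,*
$$\sqrt{-\delta}\le\frac m{m+1},\qquad \sqrt{-\delta}\le\frac{2m+1}{2m+4},\qquad \sqrt{-\delta}\le\frac{13}{20}.$$

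For $\mathbf CH^2$ and global pinching this is proved in [P3]. The stronger bound $\frac12$ was announced in [P2], but [P3] describes that approach as inconclusive. We do not decide whether the bounds of Corollary 2 are optimal.

### 1.5 Method

The principal curvatures of spheres are controlled by solutions $u$ and $v$ of two scalar Riccati equations. The inequality $v\le bu$ fails in general, but it holds up to the derivative of a multiple of $\log(b^2u-v)$. In bounded curvature this error has bounded integral, and the boundary value method of [P1] applies. In unbounded curvature the error becomes a weight in a Hardy inequality, which produces the exponent $q^*$. Metrics with tall curvature spikes show that this exponent is sharp.

For Theorem B, we absorb the error into the growth of the volume element over one more unit of time. We then pair two invariant forms of $N$, pulled back to spheres of different radii. For Theorem C, we reparametrize the horospherical flow and enlarge its level sets.

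## 2. Vanishing of the torsion

### 2.1 Two Riccati equations

Let $\kappa\ge0$ be continuous on $[0,\infty)$. Let $f$ and $h$ solve $f''=\kappa f$ and $h''=b^2\kappa h$, with value $0$ and derivative $1$ at the origin. Put
$$u=f'/f,\qquad v=h'/h,\qquad z=b^2u-v.$$
Thus $u'+u^2=\kappa$ and $v'+v^2=b^2\kappa$. By convexity of $f$ and $h$, we have $u,v\ge1/t$.

**Lemma 3.** *For $t>0$,*
$$(b^2-b)\inf_{(0,t]}u\ \le\ z(t)\ \le\ b^2u(t).\tag{1}$$
*Moreover,*
$$kv\le\mu u+\gamma(\log z)'\tag{2}$$
*holds for $(\mu,\gamma)=\big(kb,\frac{k(b-1)}2\big)$. If $k(b-1)>2$, it also holds for $(\mu,\gamma)=(\mu^*,1)$.*

**Proof.** The upper bound in (1) is clear. The curvature cancels in the derivative of $z$:
$$z'=v^2-b^2u^2.$$
If $z<(b^2-b)u$, then $v>bu$, so $z'>0$. Since $z\to+\infty$ at $0$, the function $z$ cannot cross below the constant $(b^2-b)\inf_{(0,t]}u$ on $(0,t]$. This proves (1).

Hence $\rho=v/u$ lies in $(0,b^2)$, and $(\log z)'=u\,\varphi(\rho)$, where
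$$\varphi(\rho)=\frac{\rho^2-b^2}{b^2-\rho}=-\rho-b^2+\frac{b^4-b^2}{b^2-\rho}.$$
This function is strictly convex, so it lies above its tangent at any point $\rho_0$. If $\varphi'(\rho_0)>0$, we obtain (2) with
$$\gamma=k/\varphi'(\rho_0),\qquad \mu=k\rho_0-\gamma\varphi(\rho_0).$$
At $\rho_0=b$ we have $\varphi=0$ and $\varphi'=2/(b-1)$, which gives the first pair.

For the second pair, take
$$\rho_*=b^2-y,\qquad y=\sqrt{\frac{b^4-b^2}{k+1}}.$$
Then
$$\varphi'(\rho_*)=k,\qquad \varphi(\rho_*)=(k+2)y-2b^2.\tag{3}$$
If $k(b-1)>2$, then $\rho_*>b$ and $k\rho_*-\varphi(\rho_*)=\mu^*$. This is the strict maximum of $k\rho-\varphi(\rho)$, so $\mu^*>kb$. ∎

### 2.2 Contraction of forms

Let $M$ be complete, simply connected and $\delta$-pinched in degree $k$. Along a unit speed geodesic $c$, apply Lemma 3 with $\kappa(t)=\kappa_1(c'(t))$. Let $U(t)$ be the shape operator at $c(t)$ of the sphere centered at $c(0)$. For $0<s\le t$, let $A_{s,t}$ be the differential at $c(s)$ of the radial map from the sphere of radius $s$ to the sphere of radius $t$. Write $\operatorname{tr}_jU$ for the sum of the $j$ largest eigenvalues of $U$.

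**Proposition 4.** *We have $U\ge u$ and $\operatorname{tr}_kU\le kv$. Let $(\mu,\gamma)$ be as in Lemma 3, let $p>1$, and put $\eta=n-1-k-(p-1)\mu$. Then, for $0\le j\le k$,*
$$\frac{\|\Lambda^jA_{s,t}\|^p}{\det A_{s,t}}\le \exp\Big(-\big(\eta+p(k-j)\big)\int_s^tu\Big)\Big(\frac{z(t)}{z(s)}\Big)^{(p-1)\gamma}.\tag{4}$$

**Proof.** Since $U'+U^2=\mathcal R_{c'}\ge\kappa$, the Riccati comparison theorem gives $U\ge u$. Let $e_1,\dots,e_k$ be parallel orthonormal fields normal to $c$. The index lemma, applied to the fields $he_i/h(t)$, gives
$$\sum_i\langle U(t)e_i,e_i\rangle\le\frac1{h(t)^2}\int_0^t\Big(kh'^2+h^2\sum_i\langle\mathcal R_{c'}e_i,e_i\rangle\Big)\le\frac k{h(t)^2}\int_0^t(h'^2+hh'')=kv(t).$$

Next, $\log\|\Lambda^jA_{s,t}\|\le\int_s^t\operatorname{tr}_jU$ and $\log\det A_{s,t}=\int_s^t\operatorname{tr}U$. The bounds just proved give
$$p\operatorname{tr}_jU-\operatorname{tr}U\le(p-1)kv-(n-1-k)u-p(k-j)u.$$
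Insert (2) and integrate. ∎

### 2.3 The boundary value

Assume now that $K\le-a^2$. Let $t$ be a Busemann function, let $\xi=\nabla t$, and let $\phi_t$ be the flow of $\xi$, oriented so that it expands horospheres. The function $t$ is $C^2$, and its Hessian is the limit of Hessians of distance functions [HI]. The flow gives a $C^1$ diffeomorphism $M\simeq\mathbb R\times H$, with volume element $D(t,x)\,dt\,dx$.

On each orbit, move the center of the spheres back to infinity. The functions $u$ and $v$ decrease to solutions of their Riccati equations on all of $\mathbb R$. In the limit, (2) and Proposition 4 hold for the differential $A_{s,t}$ of $\phi_{t-s}$ between horospheres. By (1),
$$u\ge a,\qquad (b^2-b)a\le z\le b^2u.\tag{5}$$
If $K$ is bounded below, then $u$ and $z$ are also bounded above.

Call a form $\beta$ *transverse* if $\iota_\xi\beta=0$.

**Lemma 5.** *Let $j\le k$ and $\eta+p(k-j)>0$. Assume that $\gamma\le1$ or that $K$ is bounded below. Then every transverse $j$-form $\beta$ satisfies*
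$$\Big\|\int_0^\infty|\phi_t^*\beta|\,dt\Big\|_{L^p}\le C\|\beta\|_{L^p}.$$

**Proof.** Fix an orbit and put $F(t)=|\beta|(t,x)D(t,x)^{1/p}$. Under either assumption, (5) gives $(z(t)/z(s))^{\gamma}\le Cu(t)$. So (4) yields
$$|\phi_{t-s}^*\beta|(s,x)\,D(s,x)^{1/p}\le Ce^{-c\int_s^tu}\,u(t)^{1/p'}F(t),$$
where $C$ and $c>0$ do not depend on the orbit. Since $\int_s^\infty e^{-c\int_s^tu}u(t)\,dt=1/c$, Hölder's inequality gives
$$\Big(\int_s^\infty e^{-c\int_s^tu}u(t)^{1/p'}F(t)\,dt\Big)^p\le c^{1-p}\int_s^\infty e^{-ca(t-s)}F(t)^p\,dt.$$
Integrate in $s$ and $x$. ∎

### 2.4 Proof of Theorem A, parts 1 and 2

For part 1, use the first pair $(\mu,\gamma)$ of Lemma 3. For part 2, use the pair with $\mu=\mu^*$, which has $\gamma\le1$. Then $\eta>0$ if $p<q$ in part 1, and if $p<q^*$ in part 2. By Lemma 5, Pansu's operator
$$B\omega=\int_0^\infty\phi_t^*\iota_\xi\omega\,dt$$
is bounded on $L^p$ forms of degrees $k$ and $k+1$.

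Let $\omega\in\Omega^{k,p}(M)$. Cartan's formula gives
$$\phi_T^*\omega-\omega=d\int_0^T\phi_t^*\iota_\xi\omega\,dt+\int_0^T\phi_t^*\iota_\xi d\omega\,dt.$$
Hence $\phi_T^*\omega$ converges in the sense of distributions to the boundary value $\omega_\infty=\omega+dB\omega+Bd\omega$.

Write $\omega=\beta_1+dt\wedge\beta_2$ with $\beta_1,\beta_2$ transverse. Lemma 5, applied to both forms, shows that the pairing of $\phi_T^*\omega$ with a test form is integrable in $T$. Its limit is therefore zero, and
$$\omega=-dB\omega-Bd\omega.\tag{6}$$

If $\omega$ is closed, (6) gives it an $L^p$ primitive. Thus $H^{k,p}(M)=0$. In general, (6) gives $d\omega=-dB(d\omega)$. So if $d\omega_i\to\psi$ in $L^p$, then $\psi=-dB\psi$ with $B\psi\in L^p$. Thus $T^{k+1,p}(M)=0$.

It remains to treat $p=q$ in part 1, where $\eta=0$. Lemma 5 still applies with $j=k-1$, so $B$ is bounded on $k$-forms. The right side of (4) is bounded for $j=k-1$ and $j=k$. Hence, for a closed $L^p$ $k$-form $\omega$ and a compact set $Z$,
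$$\|\phi_T^*\omega\|_{L^p(Z)}\le C\|\omega\|_{L^p(\phi_TZ)}\longrightarrow0.$$
Again $\omega_\infty=0$ and $\omega=-dB\omega$. ∎

## 3. Examples where the torsion is nonzero

Put $\ell=n-1-k$. The examples are metrics
$$g=dt^2+f_1(t)^2|dx|^2+f_2(t)^2|dy|^2\quad\text{on }\mathbb R\times\mathbb R^k\times\mathbb R^\ell .$$

### 3.1 A criterion for nonvanishing

The following is a version of the link between closed range and Hardy inequalities on warped products; compare [KS].

**Lemma 6.** *Let $W=f_2^{\ell}f_1^{-k(p-1)}$. Assume that*
$$\int_{-\infty}^0W^{-1/(p-1)}dt=\int_1^\infty W^{-1/(p-1)}dt=\int_1^\infty W\,dt=\infty.$$
*Then $T^{k+1,p}\ne0$.*

**Proof.** Suppose the torsion vanishes. By the open mapping theorem, each form in $d\Omega^{k,p}$ has a primitive with controlled $L^p$ norm. So smooth compactly supported forms $\beta$ and $\psi$, of degrees $k$ and $\ell$, satisfy
$$\Big|\int d\beta\wedge\psi\Big|\le C\|d\beta\|_{L^p}\|d\psi\|_{L^{p'}}.$$
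Fix a bump function $\Phi$ on $\mathbb R^{n-1}$ and take
$$\beta=\chi(t)\Phi(x/R,y/R)\,dx_1\wedge\dots\wedge dx_k,\qquad \psi=\zeta(t)\Phi(x/R,y/R)\,dy_1\wedge\dots\wedge dy_\ell.$$
Divide by $R^{n-1}$ and let $R\to\infty$. For all $\chi,\zeta\in C_c^\infty(\mathbb R)$ we obtain
$$\Big|\int\chi'\zeta\Big|\le C'\Big(\int|\chi'|^pW\Big)^{1/p}\Big(\int|\zeta'|^{p'}W^{-1/(p-1)}\Big)^{1/p'}.\tag{7}$$

The infimum of $\int_I|\chi'|^pW$, over functions that change by $1$ across an interval $I$, is $(\int_IW^{-1/(p-1)})^{1-p}$. So we can let $\chi$ rise from $0$ to $1$ in $(-\infty,0]$ and return to $0$ in some interval $[1,T]$, with $\int|\chi'|^pW$ arbitrarily small.

Let $\zeta$ rise from $0$ to $1$ in $[0,1]$ in a fixed way, equal $1$ on $[1,T]$, and return to $0$ beyond $T$. Since $\int_T^\infty W=\infty$, the last factor of (7) can be kept bounded. But $\int\chi'\zeta=-1$, a contradiction. ∎

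### 3.2 Curvature

We prescribe smooth functions $\rho(\sigma)>1$ and $\varepsilon(\sigma)\ge0$, with $\varepsilon=0$ for $\sigma\le1$. A dot denotes $d/d\sigma$. Define $\lambda$ and $t$ by $\dot\lambda=\varepsilon\lambda$ and $\dot t=1/\lambda$, with $\lambda=1$ and $t=\sigma$ for $\sigma\le1$. Put
$$f_1=\exp\int_0^\sigma\rho,\qquad f_2=e^\sigma.$$
The curvature operator of $g$ is diagonal on coordinate planes. The values of $-K/\lambda^2$ are as follows.

| plane | $(y,y)$ | $(t,y)$ | $(x,y)$ | $(x,x)$ | $(t,x)$ |
|---|---|---|---|---|---|
| $-K/\lambda^2$ | $1$ | $E=1+\varepsilon$ | $\rho$ | $\rho^2$ | $L=\rho^2+\rho\varepsilon+\dot\rho$ |

Let
$$\mathcal P=\{(\rho,\varepsilon):\ \rho>1,\ \varepsilon\ge0,\ \rho^2+\rho\varepsilon<b^2(1+\varepsilon),\ k\rho+\varepsilon<kb^2\}.$$

**Lemma 7.** *If $(\rho,\varepsilon)$ stays in a compact subset of $\mathcal P$ and $|\dot\rho|$ is small enough, then $K\le-1$ and $g$ is $\delta$-pinched in degree $k$.*

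**Proof.** Put $E'=\max(E,\rho)\le\rho+\varepsilon$. The following inequalities are strict on $\mathcal P$ when $\dot\rho=0$, so they hold for small $\dot\rho$:
$$E'\le L\le b^2E,\qquad L+(k-1)\rho^2\le kb^2\rho,\qquad E'+(k-1)\rho\le kb^2.\tag{8}$$
All entries of the table are at least $1$, and $\lambda\ge1$. So $K\le-1$.

By symmetry, a unit vector can be written $e=c_0\partial_t+c_1e_1+c_2e_2$, with $e_1$ a unit $x$-direction and $e_2$ a unit $y$-direction. The eigenvalues of $\mathcal R_e/\lambda^2$ are:

- $\theta_x=c_0^2L+c_1^2\rho^2+c_2^2\rho$, with multiplicity $k-1$;
- $\theta_y=c_0^2E+c_1^2\rho+c_2^2$, with multiplicity $\ell-1$;
- the extreme values $\theta_-\le\theta_+$ of $\rho\nu_0^2+E\nu_1^2+L\nu_2^2$, over unit vectors $\nu\in\mathbb R^3$ orthogonal to $(c_0,c_1,c_2)$.

Such vectors satisfy $\nu_i^2\le1-c_i^2$. If $E\ge\rho$, this gives $\theta_-\ge\rho+(E-\rho)c_0^2$. If $E\le\rho$, it gives $\theta_-\ge E+(\rho-E)c_1^2$. In both cases $\theta_-\ge\theta_y$, and clearly $\theta_x\ge\theta_y$. So $\kappa_1(e)\ge\lambda^2\theta_y$. We also have
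$$\theta_+\le L(c_0^2+c_1^2)+E'c_2^2,\qquad \theta_++\theta_-=(E+L)c_0^2+(\rho+L)c_1^2+(\rho+E)c_2^2.$$

The sum of the $k$ largest eigenvalues is either $\theta_++(k-1)\theta_x$ or, when $k\ge2$, $\theta_++\theta_-+(k-2)\theta_x$. Each of these is at most
$$kLc_0^2+\big(L+(k-1)\rho^2\big)c_1^2+\big(E'+(k-1)\rho\big)c_2^2.$$
By (8), this is at most $kb^2\theta_y$. ∎

### 3.3 Proof of Theorem A, part 3

Since $p>q^*$, we have $\ell/(p-1)<\mu^*$. We claim that some $(\rho_1,\varepsilon_1)\in\mathcal P$ satisfies
$$k\rho_1-\varepsilon_1>\frac{\ell}{p-1}.\tag{9}$$
If $k(b-1)\le2$, take $\varepsilon_1=0$ and $\rho_1$ just below $b$. Otherwise take $\rho_1=\rho_*$ and $\varepsilon_1$ just above $\varphi(\rho_*)>0$. The third inequality defining $\mathcal P$ reads $\varepsilon>\varphi(\rho)$. The fourth follows from (3), because $y<b^2$.

Since $p<(n-1)/k$, we can choose $\rho_0\in(1,\min(b,\rho_1))$ with $k(p-1)\rho_0<\ell$. The broken line
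$$(\rho_0,0)\to(\rho_0,\varepsilon_1)\to(\rho_1,\varepsilon_1)$$
lies in $\mathcal P$. Let $(\rho,\varepsilon)$ equal $(\rho_0,0)$ for $\sigma\le1$. Afterwards, let it move smoothly back and forth along this line, slowly enough for Lemma 7, pausing at each end.

During a pause at $(\rho_1,\varepsilon_1)$,
$$W^{-1/(p-1)}dt=\text{const}\cdot\exp\Big[\Big(k\rho_1-\varepsilon_1-\frac\ell{p-1}\Big)\sigma\Big]d\sigma.$$
By (9), we can make each such pause contribute at least $1$ to $\int W^{-1/(p-1)}dt$.

During a pause at $(\rho_0,0)$, $\lambda$ is constant and $W$ increases exponentially. We make each such pause last at least one unit of $t$ and contribute at least $1$ to $\int W\,dt$.

Then $t$ ranges over all of $\mathbb R$, so $g$ is complete. Also $W\to0$ as $t\to-\infty$. Lemmas 6 and 7 finish the proof. ∎

**Remark.** Suppose $k=n-2$ and $k(b-1)>2$. There are no $(y,y)$-planes, so $g$ is pointwise $\delta$-pinched as long as $\rho\ge1+\varepsilon$. For $p$ just below $q$, we can satisfy (9) with $(\rho_1,\varepsilon_1)$ close to $(b,0)$, and take $\rho_0$ close to $b$. So part 1 needs its lower curvature bound even under pointwise pinching of all sectional curvatures.

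## 4. Manifolds quasiisometric to Heintze groups

In this section, $M$ is complete and simply connected, with $K\le0$, and is quasiisometric to $G$. Since $G$ is homogeneous, there is $r>0$ with the following property. An $r$-separated subset of $M$ meets each ball in a number of points bounded in terms of the radius of the ball. Fix a maximal $r$-separated set $Y$, and write $d_y$ for the distance to $y$.

### 4.1 Volume of balls

The next lemma is a special case of results in [LN] and [CS]. We include a short proof by their method of strainers.

**Lemma 8.** *For every $\varrho>0$, the balls of radius $\varrho$ in $M$ have uniformly bounded volume.*

**Proof.** Let $m=\dim M$. Fix $\epsilon>0$ small in terms of $m$, then $R$ large in terms of $r,\varrho,\epsilon$. Let $x\in B(x_0,\varrho)$, and let $e\in T_xM$ be a unit vector. Choose $y\in Y$ within distance $r$ of $\exp_x(-Re)$. Since $\exp_x$ does not decrease distances, $|\nabla d_y(x)-e|\le\epsilon$. The point $y$ lies in $B(x_0,R+r+\varrho)$ and outside $B(x_0,\varrho)$.

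So $B(x_0,\varrho)$ is covered by a bounded number of sets $Z$, each associated with points $y_1,y_1',\dots,y_m,y_m'$ of $Y$ as follows. At every $x\in Z$ there is an orthonormal basis $(e_i)$ with
$$|\nabla d_{y_i}(x)-e_i|\le\epsilon,\qquad |\nabla d_{y_i'}(x)+e_i|\le\epsilon.$$
The map $\Psi=(d_{y_1},\dots,d_{y_m})$ has Jacobian at least $\frac12$ on $Z$, and sends $Z$ into a cube of side $2\varrho$. It suffices to show that $\Psi$ is injective on $Z$.

Suppose two points of $Z$ have the same image, and join them by a unit speed segment $c$. The functions $d_{y_i}\circ c$ and $d_{y_i'}\circ c$ are convex. The derivative of their sum has absolute value at most $2\epsilon$ at both ends. So the derivative of $d_{y_i}\circ c$ varies by at most $4\epsilon$, and it vanishes somewhere. Hence $|\langle e_i,c'(0)\rangle|\le5\epsilon$ for all $i$, which is impossible for small $\epsilon$. ∎

### 4.2 Cones

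We may assume that the quasiisometry $F:M\to G$ is smooth and Lipschitz. Indeed, take bump functions of the distances $d_y$, $y\in Y$, equal to $1$ up to $r$ and to $0$ beyond $2r$. Use them as weights to form barycenters of the images of the points $y$, in a negatively curved left invariant metric on $G$.

All left invariant metrics on $G$ are bilipschitz equivalent. We use $G=N\times\mathbb R$ with the metric $d\tau^2+g_\tau$, where $g_\tau$ is left invariant on $N$ and $|V|_{g_\tau}=|e^{\tau\alpha}V|$. The ideal boundary is the sphere $N\cup\{\infty\}$, with $N$ at $\tau=+\infty$.

The manifold $M$ is Gromov hyperbolic, and its boundary is identified with the unit sphere $S\subset T_oM$ at a point $o$. The map $F$ extends continuously to a homeomorphism $\partial F$ of the boundaries [BH, III.H.3]. In particular $\dim M=n$.

Let $\mathcal B\subset N$ be an open coordinate ball, and let $O=(\partial F)^{-1}\mathcal B\subset S$. In polar coordinates $(t,\zeta)$ at $o$, write the volume element as $D(t,\zeta)\,dt\,d\zeta$, and write
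$$F(t,\zeta)=(X_t(\zeta),\tau(t,\zeta)).$$
As $t\to\infty$, we have $X_t\to\partial F$ and $\tau\to+\infty$, uniformly on $\overline O$. Fix $t_0\ge1$ so that $F$ sends the cone $[t_0,\infty)\times O$ into $\mathcal B'\times[0,\infty)$, with $\mathcal B'$ bounded. On this cone $d(F(o),F(t,\zeta))\le\tau+C$, so $\tau\ge ct-C$ for some $c>0$.

**Lemma 9.** *Let $Q'>Q$, and put $\mathcal E(t)=\int_Oe^{-Q'\tau(t,\zeta)}D(t,\zeta)\,d\zeta$. Then $\int_{t_0}^\infty e^{\epsilon t}\mathcal E(t)\,dt<\infty$ for some $\epsilon>0$.*

**Proof.** The volume element of $G$ is $e^{Q\tau}d\tau\,dx$, so $\mathcal B'\times[j,j+1]$ is covered by $O(e^{Qj})$ unit balls. Their preimages under $F$ have bounded diameter, hence bounded volume by Lemma 8. So $e^{-Q''\tau}$ is integrable on the cone for every $Q''>Q$. Take $Q<Q''<Q'$ and use $\tau\ge ct-C$. ∎

The following estimate replaces the missing curvature bounds.

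**Lemma 10.** *Suppose $M$ is $\delta$-pinched in degree $k$. Along every ray from $o$, for $j\le k$ and $1\le s\le t$,*
$$1\le\|\Lambda^jA_{s,t}\|^q\le Cs^n\,\frac{D(t+1,\zeta)}{D(s,\zeta)}.$$

**Proof.** The first inequality holds because $U\ge0$. Apply (4) with $p=q$ and the first pair $(\mu,\gamma)$. Then $\eta=0$, and
$$(q-1)\gamma=\frac{(n-1-k)(b-1)}{2b}\le n-1.$$
By (1) and $u\ge1/t$, we have $z(t)/z(s)\le Cs\,u(t)$. Hence
$$\|\Lambda^jA_{s,t}\|^q\le Cs^n(1+u(t))^{n-1}\frac{D(t,\zeta)}{D(s,\zeta)}.$$
Finally, $U\ge u$ and the convexity of $f$ give
$$\frac{D(t+1,\zeta)}{D(t,\zeta)}\ge\Big(\frac{f(t+1)}{f(t)}\Big)^{n-1}\ge(1+u(t))^{n-1}.\qquad∎$$

### 4.3 Proof of Theorem B

Suppose the asserted inequality fails. This is equivalent to $1/q<w/Q$.

The complex $\Lambda^*\mathfrak n^*$ splits according to the real parts of the eigenvalues of $\alpha$. By Poincaré duality in $H^*(\mathfrak n)$, there are closed left invariant forms $\beta$ and $\beta^*$ such that $\beta\wedge\beta^*$ is a volume form on $N$. They have degrees $k$ and $n-1-k$, and weights $w$ and $Q-w$. Choose $\chi\in C_c^\infty(\mathcal B)$ with $\int\chi\,\beta\wedge\beta^*=1$.

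Let $\lambda_1>0$ be the least real part of an eigenvalue of $\alpha$. Choose $\theta$ with
$$\max\Big(\frac1q,\frac{w-\lambda_1}Q\Big)<\theta<\frac wQ<1.$$
Then choose $Q'>Q$ such that $\theta Q'<w$ and $(1-\theta)Q'<Q-w+\lambda_1$. Regard forms on $N$ as forms on $G$. For $\tau\ge0$, they satisfy
$$|\beta|\le Ce^{-\theta Q'\tau},\qquad |d\chi\wedge\beta^*|\le Ce^{-(1-\theta)Q'\tau}.\tag{10}$$
Since $F$ is Lipschitz, their pullbacks to the cone satisfy the same bounds.

For large $s$, the function $\chi\circ X_s$ has compact support in $O$. Moreover $X_s$ has degree $\pm1$ over the support of $\chi$, since it is uniformly close to the homeomorphism $\partial F$. For $t\ge s$, put
$$I(t)=\int_OX_t^*\beta\wedge X_s^*(\chi\beta^*).$$
Then $|I(s)|=1$. Let $\beta_t'$ be the restriction of $\iota_{\partial_t}F^*\beta$ to $\{t\}\times O$. Cartan's and Stokes' formulas give
$$I'(t)=\pm\int_O\beta'_t\wedge X_s^*(d\chi\wedge\beta^*).$$

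Measure both factors in the metric of the sphere of radius $s$. This multiplies the bound on $\beta_t'$ by at most $\|\Lambda^{k-1}A_{s,t}\|$. Since $\theta>1/q$, Lemma 10 bounds this factor by $Cs^n\big(D(t+1,\zeta)/D(s,\zeta)\big)^\theta$. Also $|\tau(t+1,\zeta)-\tau(t,\zeta)|\le C$. By (10), the integrand, as a density with respect to $d\zeta$, is at most
$$Cs^n\Big(e^{-Q'\tau(t+1,\zeta)}D(t+1,\zeta)\Big)^{\theta}\Big(e^{-Q'\tau(s,\zeta)}D(s,\zeta)\Big)^{1-\theta}.$$
Hölder's inequality gives
$$|I'(t)|\le Cs^n\,\mathcal E(t+1)^\theta\,\mathcal E(s)^{1-\theta}.$$
The same argument with $\Lambda^k$ gives $|I(t)|\le C_s\,\mathcal E(t+1)^\theta$, with a constant depending on $s$.

By Lemma 9 and Hölder's inequality, $\mathcal E^\theta$ is integrable on $[t_0,\infty)$. So $I$ and $I'$ are both integrable, and $I(t)\to0$. It follows that
$$1\le\int_s^\infty|I'(t)|\,dt\le Cs^n\mathcal E(s)^{1-\theta}$$
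for all large $s$. This polynomial lower bound on $\mathcal E$ contradicts Lemma 9. ∎

### 4.4 Proof of Corollary 2

Here $\mathfrak n=V_1\oplus V_2$, and $\alpha$ equals $1$ on $V_1$ and $2$ on $V_2$. Let $\vartheta_1,\dots,\vartheta_c$ be a basis of $V_2^*$, and put $\omega_i=d\vartheta_i\in\Lambda^2V_1^*$.

Suppose a nonzero $\psi\in\Lambda^jV_1^*$ satisfies $\omega_i\wedge\psi=0$ for all $i$. Then $\vartheta_1\wedge\dots\wedge\vartheta_c\wedge\psi$ is closed. Its product with the closed form $*\psi\in\Lambda^*V_1^*$ is a volume form, so its class is nonzero. Hence $w=2c+j$ is a weight in degree $k=c+j$. Since $Q-w=n-1-k$, Theorem B gives
$$\sqrt{-\delta}\le\frac{c+j}{2c+j}.$$

It remains to find $\psi$.

- For $\mathbf CH^m$, we have $c=1$ and $\omega_1=\sum dx_i\wedge dy_i$. Take $\psi=dx_1\wedge\dots\wedge dx_{m-1}$, so $j=m-1$.
- For $\mathbf HH^m$, we have $c=3$ and $V_1=\mathbf H^{m-1}$. Each $\omega_i$ is a sum of self-dual forms on the factors $\mathbf H$. Take for $\psi$ the product of one nonzero anti-self-dual 2-form on each factor, so $j=2m-2$.
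- For $\mathbf{Ca}H^2$, we have $c=7$ and $\dim V_1=8$. The conditions are seven linear equations on the 28-dimensional space $\Lambda^6V_1^*$, so we can take $j=6$. ∎

## 5. From pointwise to global pinching

We prove Theorem C. Fix $b'>b$ and $\epsilon>0$. We will then choose a large time $T$, and finally a large dilation factor $R$.

### 5.1 A sequence of metrics

Let $\sigma_-$ and $\sigma_+$ be the logarithms of the smallest and largest singular values of $\phi_T$ between horospheres. By Proposition 4 with $k=1$, we have $u\le U\le v$. Since $\log z$ is bounded, (2) gives
$$\sigma_-\ge aT,\qquad \sigma_+\le b\,\sigma_-+C,$$
with $C$ independent of $T$. For large $T$, it follows that $\sigma_+\le b'(\sigma_--2)$.

The Hessian of the Busemann function is uniformly continuous. Indeed, it is the uniform limit, as $r\to\infty$, of the Hessians at $x$ of the distances to $\phi_{-r}(x)$. For fixed $r$ these depend on $x$ in a Lipschitz way, because $\xi$ is Lipschitz and the curvature and its derivative are bounded.

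Mollify the Busemann function at a small scale in normal coordinates. We obtain a smooth function $\tilde t$ with bounded derivatives of every positive order. Its gradient and Hessian are uniformly as close as we wish to the original ones.

The flow of $\nabla\tilde t/|\nabla\tilde t|^2$ identifies $M$ with $\mathbb R\times H$. Let $h_j$ be the metric induced on $\{jT\}\times H$. These metrics have uniformly bounded geometry, and $h_{j\pm1}$ and all their derivatives are uniformly bounded with respect to $h_j$. For a fine enough mollification, the logarithmic singular values of the identity map $(H,h_j)\to(H,h_{j+1})$ satisfy
$$\sigma_-\ge aT-1,\qquad \sigma_+\le b'(\sigma_--1).$$

Mollifying the uniformly Lipschitz function $\sigma_--\frac12$ gives a smooth function $\theta_j$ between $\sigma_--1$ and $\sigma_-$. All its derivatives are bounded with respect to $h_j$, uniformly in $j$. We can then write
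$$h_{j+1}=e^{2\theta_j}\,h_j\big(e^{2\theta_jS_j}\,\cdot,\cdot\big),$$
where $S_j$ is $h_j$-symmetric and $0\le S_j\le b'-1$.

### 5.2 A new time function

Fix $x_0\in H$ and numbers $c_j$ with $c_{j+1}-c_j=\theta_j(x_0)$. Put
$$\tau_j=c_j+\sum_{i<j}\big(\theta_i-\theta_i(x_0)\big).$$
For large $T$, the identity maps $(H,h_j)\to(H,h_{j-1})$ contract by at least a factor $2$, and their higher derivatives are uniformly bounded. By the chain rule and induction on the order, each derivative of positive order of $\theta_i$, measured in $h_j$, is $O(2^{i-j})$ for $i<j$.

So the series converges to a smooth function. Its derivatives of positive order are bounded with respect to $h_j$, uniformly in $j$, and $\tau_{j+1}=\tau_j+\theta_j$.

### 5.3 Proof of Theorem C

Choose a smooth function $\chi:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, with $0\le\chi'\le1+\epsilon$. At a point $(\tau,x)$ with $\tau=\tau_j(x)+s\theta_j(x)$ and $0\le s\le1$, put
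$$\gamma_\tau=e^{2s\theta_j}\,h_j\big(e^{2\chi(s)\theta_jS_j}\,\cdot,\cdot\big).$$
On both sides of the graph of $\tau_j$, this equals $e^{2(\tau-\tau_j)}h_j$ nearby, so $\gamma_\tau$ is smooth. In normal charts of $h_j$ it is uniformly positive definite on the $j$-th slab, with uniformly bounded derivatives in $(\tau,x)$.

Following the idea of enlarging level sets used, for example, in [BK], set
$$g'=d\tau^2+R^2\gamma_\tau .$$
The map $((j+s)T,x)\mapsto(\tau_j(x)+s\theta_j(x),x)$ is a bilipschitz homeomorphism from $M$ onto $(\mathbb R\times H,g')$. In particular $g'$ is complete.

The level sets of $\tau$ have shape operator $V=1+\chi'(s)S_j$. Hence
$$1\le V\le b'':=1+(1+\epsilon)(b'-1),\qquad \nabla_{\partial_\tau}V=\frac{\chi''(s)}{\theta_j}S_j=O(1/T).$$
Consider the negative of the curvature operator of $g'$.

- On bivectors $\partial_\tau\wedge e$, it is $V^2+\nabla_{\partial_\tau}V$, by the Riccati equation.
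- On tangential bivectors, it is $\Lambda^2V+O_T(R^{-2})$, by the Gauss equation.
- Its mixed terms are $O_T(R^{-1})$, by the Codazzi equation.

All sectional curvatures therefore lie in $[-b''^2,-1]$, up to an error $O(1/T)+O_T(1/R)$. Choose $b'$ and $\epsilon$ so that $b''<1/\sqrt{-\delta'}$. Then take $T$ large, and finally $R$ large. The metric $g'$ is globally $\delta'$-pinched. ∎
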